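\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}

\title{\bf The radial Berezin test for essential positivity fails:\\ a short proof on Bergman and Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Looi showed that, on the Bergman space $A^2(\B_d)$ and the Fock space $F^2(\C^d)$ of any dimension, a Toeplitz operator with bounded real radial symbol can have negative essential spectrum even though its Berezin transform has positive limit inferior. This refuted a conjecture of Per\"al\"a and Virtanen.

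We give a short proof, with explicit symbols, that treats all dimensions at once and uses no asymptotic expansion of eigenvalues. On the Fock space, a single Gaussian integral yields both conclusions. On the Bergman space, we use a symbol whose eigenvalues and Berezin transform have closed forms, and the decisive inequality becomes $|1+i/n|>1$.
\end{abstract}

{\footnotesize\noindent\textit{2020 Mathematics Subject Classification.} 47B35 (primary); 30H20, 47A10 (secondary).}

\section{Introduction}

Following Per\"al\"a and Virtanen \cite{PV}, call a bounded self-adjoint operator $T$ \emph{essentially positive} when $\ess(T)\subset[0,\infty)$. If a Toeplitz operator $T_f$ on a Bergman or Fock space has this property, then the Berezin transform $\widetilde f$ has nonnegative limit inferior at the boundary or at infinity. For radial symbols on the disk, they proved the converse when $\widetilde f$ has a boundary limit, and they proposed that this hypothesis could be dropped.

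\begin{conjecture}[{\cite[Conjecture 1]{PV}}]\label{conj}
For a bounded real radial symbol $f$ on $\mathbb D$, essential positivity of $T_f$ on $A^2(\mathbb D)$ is equivalent to $\liminf_{|z|\to1^-}\widetilde f(z)\ge0$.
\end{conjecture}

\begin{question}[{\cite[Remark 12]{PV}}]\label{question}
Does the same equivalence hold on $F^2(\C)$, with $|z|\to\infty$?
\end{question}

Looi \cite{Looi} settled both in the negative, in every dimension. Our purpose is to give a simpler proof of that result.

\begin{theorem}[Looi]\label{thm:main}
Let $d\ge1$. On each of $F^2(\C^d)$ and $A^2(\B_d)$ there is an explicit bounded real radial symbol $f$ such that $\liminf\widetilde f>0$ (as $|z|\to\infty$ and $|z|\to1^-$, respectively) and $\ess(T_f)$ contains a negative number.
\end{theorem}

The nonradial version of the criterion had been disproved earlier by Fulsche \cite{Fulsche}, who adapted an example of Coburn \cite{Coburn} and an argument of Zhao and Zheng \cite{ZZ}. The proof in \cite{Looi} rests on four asymptotic formulas, one for the eigenvalues and one for the Berezin transform on each space. The two Bergman amplitudes are then compared by means of the reflection formula and Euler's product for $\sinh$. We keep one of these four limit arguments, the dominated convergence argument for the Fock Berezin transform, and avoid the remaining analysis.

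The symbols we use are
\[
\frac12+\cos(2|z|)\quad\text{on }\C^d,
\qquad\qquad
\frac{|\Gamma(1-i)\Gamma(d+2+i)|}{(d+1)!}+\cos\left(\log\frac{|z|^2}{1-|z|^2}\right)\quad\text{on }\B_d .
\]
The first is Looi's. The second modifies Looi's oscillation $\cos\log\frac1{1-|z|^2}$. The Bergman symbols of \cite{Looi}, with their exact Berezin limits inferior, are recovered in Remark~\ref{rem:looi}.

There is one idea for each space. On the Fock space we do not diagonalize the operator. We place the reproducing kernel in a one-parameter family of Gaussians and evaluate the quadratic form of $T_f$ on the whole family at once. The kernel gives the Berezin transform. A Gaussian that is narrower in the radial direction retains more of the oscillation of $f$, and it detects the negative essential spectrum. On the Bergman space, the extra factor $|z|^2$ inside the logarithm turns the Berezin transform into a binomial series. Summing it shows that the Berezin transform of the complex oscillation is bounded by the modulus of one eigenvalue, while the moduli of the eigenvalues increase strictly.

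The tools are classical. Our Gaussians are the squeezed coherent states of quantum optics \cite{Yuen}. Translating a fixed test function to infinity is in the spirit of the limit operators in \cite{Fulsche}; here it turns the radial symbol into a plane wave of the kind used there. The formulas for radial Bergman symbols in Lemma~\ref{lem:radial} are standard \cite{KZ,GV,GKV}, and radial symbols involving imaginary powers already appear in \cite{GV}.

Section~\ref{sec:fock} proves the Fock half of Theorem~\ref{thm:main} and Section~\ref{sec:bergman} the Bergman half. Throughout, $d\ge1$ is arbitrary and $\mathbf e=(1,0,\dots,0)\in\C^d$.

\section{Fock space}\label{sec:fock}

\subsection{Toeplitz operators on the Fock space}

Let $dV$ be Lebesgue measure on $\C^d$ and let $d\mu=\pi^{-d}e^{-|w|^2}dV$. The space $F^2(\C^d)$ consists of the entire functions in $L^2(\mu)$, and its normalized reproducing kernels are $k_z(w)=e^{\langle w,z\rangle-|z|^2/2}$. For bounded $f$, the Toeplitz operator and the Berezin transform are determined by
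\begin{equation}\label{eq:def}
\langle T_fh,h\rangle=\int f|h|^2\,d\mu,
\qquad
\widetilde f(z)=\langle T_fk_z,k_z\rangle .
\end{equation}
If $f$ is radial, a unitary change of variables shows that $\widetilde f(z)=\widetilde f(|z|\mathbf e)$.

On both spaces we find essential spectrum with the following standard test (compare \cite[Theorem 3]{PV}).

\begin{lemma}\label{lem:test}
Let $T$ be bounded and self-adjoint. If unit vectors $h_k$ tend weakly to $0$ and $\langle Th_k,h_k\rangle\to\ell$, then $\min\ess(T)\le\ell$.
\end{lemma}

\begin{proof}
For $b<\min\ess(T)$, the spectral projection of $T$ on $(-\infty,b]$ has finite rank. So $T\ge bI+K$ with $K$ self-adjoint of finite rank. Since $Kh_k\to0$, we get $\ell\ge b$.
\end{proof}

\subsection{The counterexample on the Fock space}

\begin{theorem}\label{thm:fock}
On $F^2(\C^d)$, the symbol $f(z)=\frac12+\cos(2|z|)$ satisfies
\[
\liminf_{|z|\to\infty}\widetilde f(z)=\frac12-e^{-1}>0,
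\qquad
\min\ess(T_f)\le\frac12-e^{-1/2}<0 .
\]
\end{theorem}

Both statements come from one formula. For $0\le a<1$ and $s>0$, put
\[
h_{a,s}(w)=(1-a^2)^{1/4}\,e^{-a(w_1-s)^2/2}\,k_{s\mathbf e}(w).
\]

\begin{proposition}\label{prop:fock}
Fix $a\in[0,1)$. The $h_{a,s}$ are unit vectors. As $s\to\infty$, they tend weakly to $0$ and
\[
\langle T_fh_{a,s},h_{a,s}\rangle=\frac12+e^{-1/(1+a)}\cos(2s)+o(1).
\]
\end{proposition}

\begin{proof}
Write $w=s\mathbf e+u$ and $u=(x+iy,u')$, with $u'\in\C^{d-1}$. Then
\[
|h_{a,s}(w)|^2\,d\mu(w)=\frac{\sqrt{1-a^2}}{\pi^d}\,e^{-(1+a)x^2-(1-a)y^2-|u'|^2}\,dV(u)=:d\nu(u).
\]
This is a Gaussian probability measure that does not depend on $s$. In particular $\|h_{a,s}\|=1$. Also $h_{a,s}\to0$ pointwise, hence weakly, because the kernels span a dense subspace.

For each $u$ we have $|s\mathbf e+u|-s\to x$ as $s\to\infty$. By bounded convergence,
\[
\int e^{2i(|s\mathbf e+u|-s)}\,d\nu(u)\longrightarrow\int e^{2ix}\,d\nu(u)=e^{-1/(1+a)} .
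\]
Multiply by $e^{2is}$, take real parts, and add $\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fock}]
The case $a=0$ reads $\widetilde f(z)=\frac12+e^{-1}\cos(2|z|)+o(1)$, which gives the first statement. For any $a\in[0,1)$, Lemma~\ref{lem:test} along $s=(k+\frac12)\pi$ gives $\min\ess(T_f)\le\frac12-e^{-1/(1+a)}$. Now let $a\to1$.
\end{proof}

\section{Bergman space}\label{sec:bergman}

\subsection{Radial symbols on the Bergman space}

Now let $\mu$ be normalized volume measure on the unit ball $\B_d$. The space $A^2(\B_d)$ consists of the holomorphic functions in $L^2(\mu)$, and $T_f$ and $\widetilde f$ are again given by \eqref{eq:def}. Recall \cite[Chapters 1 and 2]{Zhu} that
\[
k_z(w)=\frac{(1-|z|^2)^{(d+1)/2}}{(1-\langle w,z\rangle)^{d+1}},
\]
and that the functions $e_m(w)=\binom{m+d}{m}^{1/2}w_1^m$, $m\ge0$, are orthonormal.

\begin{lemma}\label{lem:radial}
Let $g(z)=\varphi(|z|^2)$ be bounded, and put $\lambda_m=\langle T_ge_m,e_m\rangle$. Then, with $x=|z|^2$,
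\[
\lambda_m=(m+d)\int_0^1\varphi(t)\,t^{m+d-1}\,dt,
\qquad
\widetilde g(z)=(1-x)^{d+1}\sum_{m\ge0}\binom{m+d}{m}\lambda_mx^m .
\]
\end{lemma}

\begin{proof}
By polar coordinates, under the probability measure $|e_m|^2d\mu$ the variable $t=|w|^2$ has density proportional to $t^{m+d-1}$. This is the first formula. For the second, we may take $z=\sqrt x\,\mathbf e$, so that
\[
k_z=(1-x)^{(d+1)/2}\sum_{m\ge0}\binom{m+d}{m}^{1/2}x^{m/2}e_m .
\]
The rotations $w\mapsto e^{i\theta}w$ show that $\langle T_ge_m,e_n\rangle=0$ for $m\ne n$, and the formula follows.
\end{proof}

\subsection{The counterexample on the Bergman space}

For $n\ge1$ put $\gamma_n=\Gamma(1-i)\Gamma(n+i)/\Gamma(n)$. These numbers are nonzero and satisfy
\begin{equation}\label{eq:rec}
\gamma_{n+1}=\Bigl(1+\frac in\Bigr)\gamma_n ,
\end{equation}
so $|\gamma_n|$ is strictly increasing.

\begin{theorem}\label{thm:bergman}
On $A^2(\B_d)$, the symbol
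\[
f(z)=|\gamma_{d+2}|+\cos\left(\log\frac{|z|^2}{1-|z|^2}\right)
\]
satisfies $\widetilde f\ge|\gamma_{d+2}|-|\gamma_{d+1}|>0$ on the whole ball, while $\min\ess(T_f)<0$.
\end{theorem}

The value of $f$ at the origin is immaterial. We have $f=|\gamma_{d+2}|+\Re g$, where
\[
g(z)=\left(\frac{|z|^2}{1-|z|^2}\right)^{i},
\]
and for $g$ both quantities in Lemma~\ref{lem:radial} can be computed exactly.

\begin{proposition}\label{prop:bergman}
With $x=|z|^2$,
\[
\langle T_ge_m,e_m\rangle=\gamma_{m+d},
\qquad
\widetilde g(z)=\gamma_d\Bigl(1+\frac{ix}{d}\Bigr)(1-x)^{-i}.
\]
\end{proposition}

\begin{proof}
With $n=m+d$, the beta integral gives $\lambda_m=n\int_0^1t^{n-1+i}(1-t)^{-i}\,dt=\gamma_n$. Write $(b)_m=b(b+1)\cdots(b+m-1)$. Then $\gamma_{m+d}=\gamma_d\,(d+i)_m/(d)_m$ and $\binom{m+d}{m}=(1+\frac md)(d)_m/m!$. By the binomial series,
\begin{align*}
\sum_{m\ge0}\binom{m+d}{m}\gamma_{m+d}\,x^m
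&=\gamma_d\sum_{m\ge0}\Bigl(1+\frac md\Bigr)\frac{(d+i)_m}{m!}\,x^m\\
&=\gamma_d\Bigl(1+\frac xd\,\partial_x\Bigr)(1-x)^{-d-i}
=\gamma_d\Bigl(1+\frac{ix}{d}\Bigr)(1-x)^{-d-1-i}.
\end{align*}
Multiply by $(1-x)^{d+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bergman}]
Proposition~\ref{prop:bergman} gives $|\widetilde g|\le|\gamma_d(1+i/d)|=|\gamma_{d+1}|$, which is the bound on $\widetilde f$.

It also gives $|\gamma_{m+d}|\le\|g\|_\infty=1$, so $|\gamma_n|$ increases to a finite limit $A>|\gamma_{d+2}|$. By \eqref{eq:rec}, the argument of $\gamma_n$ advances in steps $\arctan(1/n)$, which tend to $0$ and have infinite sum. Taking the indices at which it first passes each odd multiple of $\pi$, we get a subsequence with $\gamma_n\to-A$. Along it,
\[
\langle T_fe_m,e_m\rangle=|\gamma_{d+2}|+\Re\gamma_{m+d}\longrightarrow|\gamma_{d+2}|-A<0 .
\]
The $e_m$ are orthonormal, hence weakly null, and Lemma~\ref{lem:test} applies.
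\end{proof}

Theorems~\ref{thm:fock} and~\ref{thm:bergman} together prove Theorem~\ref{thm:main}. The next remark is not needed for that proof.

\begin{remark}\label{rem:looi}
The Bergman symbols of \cite{Looi} have the form $F=c+\cos\log\frac1{1-|z|^2}$, and the same two identities handle them. The difference $q=F-c-\Re g$ is bounded and satisfies $|q(z)|\le\bigl|\log|z|^2\bigr|$, so it vanishes at the boundary. The probability densities $|k_z|^2$ and $|e_m|^2$ tend to $0$ uniformly on compact sets as $|z|\to1^-$ and $m\to\infty$. Hence $\widetilde q(z)\to0$ and $\langle T_qe_m,e_m\rangle\to0$.

By Proposition~\ref{prop:bergman}, $\widetilde g(z)=\gamma_{d+1}(1-|z|^2)^{-i}+o(1)$. Also $A=|\Gamma(1-i)|$, since $\Gamma(n+i)/\Gamma(n)\sim n^i$. The subsequence chosen above therefore gives
\[
\liminf_{|z|\to1^-}\widetilde F(z)=c-|\gamma_{d+1}|,
\qquad
\min\ess(T_F)\le c-|\Gamma(1-i)| .
\]
So $F$ is a counterexample for every $c$ in the nonempty interval $\bigl(|\gamma_{d+1}|,|\Gamma(1-i)|\bigr)$. The midpoint of this interval is the constant $c_d$ of \cite{Looi}. For $d=1$, the identity $|\Gamma(1\pm i)|^2=\pi/\sinh\pi$ shows that the endpoints are $\sqrt2\,\pi/\sinh\pi\approx0.385$ and $\sqrt{\pi/\sinh\pi}\approx0.522$. Thus Looi's choice $c=\frac12$ on the disk is covered as well.
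\end{remark}

\begin{thebibliography}{10}

\bibitem{Coburn}
L.~A. Coburn, \emph{Berezin transform and Weyl-type unitary operators on the Bergman space}, Proc. Amer. Math. Soc. \textbf{140} (2012), 3445--3451.

\bibitem{Fulsche}
R. Fulsche, \emph{Essential positivity for Toeplitz operators on the Fock space}, arXiv:2405.15496 (2024).

\bibitem{GKV}
S. Grudsky, A. Karapetyants and N. Vasilevski, \emph{Toeplitz operators on the unit ball in $\C^n$ with radial symbols}, J. Operator Theory \textbf{49} (2003), 325--346.

\bibitem{GV}
S. Grudsky and N. Vasilevski, \emph{Bergman--Toeplitz operators: radial component influence}, Integral Equations Operator Theory \textbf{40} (2001), 16--33.

\bibitem{KZ}
B. Korenblum and K. Zhu, \emph{An application of Tauberian theorems to Toeplitz operators}, J. Operator Theory \textbf{33} (1995), 353--361.

\bibitem{Looi}
S. Looi, \emph{Positive Berezin liminf does not imply essential positivity for radial Toeplitz operators on Bergman and Fock spaces}, arXiv:2603.10879 (2026).

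\bibitem{PV}
A. Per\"al\"a and J.~A. Virtanen, \emph{Essential positivity}, Proc. Amer. Math. Soc. \textbf{151} (2023), 4807--4815.

\bibitem{Yuen}
H.~P. Yuen, \emph{Two-photon coherent states of the radiation field}, Phys. Rev. A \textbf{13} (1976), 2226--2243.

\bibitem{ZZ}
X. Zhao and D. Zheng, \emph{Positivity of Toeplitz operators via Berezin transform}, J. Math. Anal. Appl. \textbf{416} (2014), 881--900.

\bibitem{Zhu}
K. Zhu, \emph{Spaces of Holomorphic Functions in the Unit Ball}, Graduate Texts in Mathematics 226, Springer, New York, 2005.

\end{thebibliography}

\end{document}
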